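\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{conventions}[theorem]{Conventions}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\vf}{\mathfrak{v}}
\newcommand{\wf}{\mathfrak{w}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\rf}{\mathfrak{r}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\op}{\oplus}
\newcommand{\we}{\wedge}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\spa}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
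\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Trivectors and cocalibrated $\G_2$-structures on products of four- and
three-dimensional Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Freibert determined which direct products of a four-dimensional and a
three-dimensional Lie group carry a left-invariant cocalibrated
$\G_2$-structure. We give a short proof of his classification. The closed
four-form is replaced by a trivector, which we expand along an ideal of
codimension two. The existence problem then reduces to linear equations
together with the definiteness of one quadratic form in two variables.
\end{abstract}

\section{Introduction}
A $\G_2$-structure on a seven-manifold can be described by a three-form
$\varphi$, which determines a metric and an orientation. The structure is
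\emph{cocalibrated} when
\[
d\star_\varphi\varphi=0 .
\]
This is one of the torsion classes of Fern\'andez and Gray \cite{FG}. Its
real-analytic members are initial data for Hitchin's flow, which produces
metrics with holonomy in $\mathrm{Spin}(7)$ \cite{Hi,CLSS}.

It is therefore natural to ask which homogeneous spaces carry invariant
cocalibrated structures. Reidegeld \cite{R} treated compact homogeneous spaces
and Freibert \cite{F1} almost Abelian Lie groups. For nilpotent Lie groups see
\cite{BFF,BGM}. On a Lie group, the question concerns only the Lie algebra and
its Chevalley--Eilenberg differential.

The purpose of this article is a new proof of the following result. Here $h^j$
is the dimension of the $j$-th Lie algebra cohomology, and the names of the Lie
algebras are explained in the Appendix.

\begin{theorem}[Freibert \cite{F2}]\label{th:main}
Let $\g_4$ and $\g_3$ be real Lie algebras of dimensions four and three. If
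$\g_4$ is not unimodular, let $\uf$ be the kernel of $X\mapsto\tr\ad_X$ on
$\g_4$. A cocalibrated $\G_2$-structure exists on $\g=\g_4\op\g_3$ precisely in
the following cases.
\begin{enumerate}[(a)]
\item Only $\g_3$ is unimodular, and
$h^1(\g_4)+h^1(\uf)-h^2(\g_4)+h^2(\g_3)\le4$.
\item Both summands are unimodular, and
\begin{enumerate}[(i)]
\item $\g_3$ is $\so(3)$ or $\so(2,1)$, or
\item $\g_4=\h\op\bR$ with $\h$ three-dimensional and unimodular, or
\item $\g$ is $A_{4,1}\op e(2)$, $A_{4,1}\op e(1,1)$ or $A_{4,8}\op e(1,1)$.
\end{enumerate}
\item Only $\g_4$ is unimodular, and
\begin{enumerate}[(i)]
\item $\g_3=\rf_2\op\bR$ and $\g_4$ is almost Abelian, but is neither $\bR^4$
nor $\h_3\op\bR$, or
\item $[\g_4,\g_4]$ is $\h_3$, $\so(3)$ or $\so(2,1)$.
\end{enumerate}
\item Neither summand is unimodular, and
\begin{enumerate}[(i)]
\item $\uf$ is $e(2)$ or $e(1,1)$, or
\item $\g=A_{4,9}^{-1/2}\op\rf_2\op\bR$, or
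\item $\uf=\h_3$, $\g_3\ne\rf_2\op\bR$, and $\g$ is neither
$A_{4,9}^1\op\rf_{3,\mu}$ with $-\frac13\le\mu<0$ nor
$A_{4,9}^\alpha\op\rf_{3,1}$ with $-1<\alpha\le-\frac13$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Our proof works with the trivector obtained from $\star_\varphi\varphi$ by means
of a volume form. If $\g$ is solvable, it has a unimodular ideal $\nf$ with a
complement spanned by two commuting vectors $x,y$. Every trivector can be
written as
\[
x\we y\we Z+x\we P+y\we Q+T,\qquad
Z\in\nf,\quad P,Q\in\Lambda^2\nf,\quad T\in\Lambda^3\nf .
\]
The main observation is that some $T$ makes this trivector of $\G_2$-type if and
only if the binary quadratic form $Z\we(sP+tQ)^2$ is definite. For all solvable
$\g_4$ but two, we can choose $\nf$ Abelian or equal to $\h_3\op\bR^2$, and then
$T$ drops out of the closedness condition. The same criterion thus gives both
examples and obstructions.

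This removes several ingredients of the proof in \cite{F2}: Westwick's
invariants \cite{W}, the construction of spaces of symplectic forms on $\g_4$,
the classification in \cite{F1}, the analysis of Jordan forms on a
four-dimensional ideal, and the table of three exceptional examples. No Betti
numbers are looked up. Apart from standard linear algebra of $\G_2$ and of
bivectors in dimension four, we quote only the classification of Lie algebras of
dimension at most four.

Some ideas of \cite{F2} are kept, and are proved again here. These are the
construction from triples of two-forms with its rescaling argument
(Lemma~\ref{le:triple}), the contact condition behind
Proposition~\ref{pro:ex}(b), and the use of companion matrices in
Subsection~\ref{ss:d}. Propositions~\ref{pro:II} and~\ref{pro:ob} extend
criteria from \cite[\S3.6 and \S3.2]{F2}. Dualizing a stable four-form to a
trivector is standard \cite{Hi}, and the operator $\delta$ below is the
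classical one studied by Koszul \cite{K}. Obstructions that come from degenerate
contractions occur in \cite{CF,BFF}.

Section~\ref{sec:pre} translates the problem into trivectors, fixes notation for
the Lie algebras and proves the linear-algebraic criterion. In
Section~\ref{sec:cl} we apply the criterion, derive general existence and
obstruction results, and then go through parts (a)--(d) of the theorem.

\section{Preliminaries}\label{sec:pre}
\begin{conventions}
Vector spaces are real and finite-dimensional. We write $\spa{\dots}$ for linear
spans, $\g'$ for $[\g,\g]$, and $e_{ij}$ for $e_i\we e_j$, and similarly for
longer products. Endomorphisms act on exterior powers as derivations. A real
number acts as that multiple of the identity in every degree. A quadratic form
with values in a line is \emph{definite} if it vanishes only at the origin.
\end{conventions}

\subsection{$\G_2$-structures and positive trivectors}
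A $\G_2$-structure on a seven-dimensional space $V$ is a three-form which, for
some basis $e_1,\dots,e_7$, equals
\[
\varphi=e^{127}+e^{347}+e^{567}+e^{135}-e^{146}-e^{236}-e^{245}.
\]
This basis is oriented and orthonormal. We call a trivector \emph{positive} if,
for some basis, it is given by the same expression with lower indices:
\begin{equation}\label{eq:pi0}
\pi_0=e_{567}+e_5\we(e_{13}-e_{24})-e_6\we(e_{14}+e_{23})+e_7\we(e_{12}+e_{34}).
\end{equation}
Non-zero multiples of positive trivectors are positive. We use two standard
facts \cite{Br}: the positive trivectors form an open subset of $\Lambda^3V$,
and the stabilizer $\G_2$ of $\pi_0$ is transitive on the unit sphere. Since
$e^7\hook\pi_0=e_{12}+e_{34}+e_{56}$, the second fact gives
\begin{equation}\label{eq:cube}
(\xi\hook\pi)^3\ne0\qquad\text{for all positive $\pi$ and all }
\xi\in V^*\setminus\{0\}.
\end{equation}

\subsection{Cocalibrated $\G_2$-structures as cycles}
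Let $\g$ be a Lie algebra with a volume form $\vol$. Contraction
$\alpha\mapsto\alpha\hook\vol$ is an isomorphism
$\Lambda^*\g\to\Lambda^*\g^*$, where
$(X\we\alpha)\hook\vol=X\hook(\alpha\hook\vol)$. Define $\delta$ by
$d(\alpha\hook\vol)=(\delta\alpha)\hook\vol$, so that $\delta^2=0$. The elements
of $\ker\delta$ are called \emph{cycles}. For $X\in\g$ put
\[
L_X:=\ad_X-\tr(\ad_X)\colon\Lambda^*\g\to\Lambda^*\g ,
\]
where the trace is taken on $\g$.

\begin{lemma}\label{le:delta}
\begin{enumerate}[(a)]
\item If $\dim\g=7$, then $\g$ has a cocalibrated $\G_2$-structure if and only
if $\Lambda^3\g$ contains a positive cycle.
\item We have $\delta1=0$ and, for $X\in\g$ and $\alpha\in\Lambda^*\g$,
\begin{equation}\label{eq:cartan}
\delta(X\we\alpha)=L_X\alpha-X\we\delta\alpha .
\end{equation}
\item The top exterior power of an ideal of $\g$ consists of cycles.
\end{enumerate}
\end{lemma}
\begin{proof}
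(a) The form $\star_\varphi\varphi$ is a non-zero multiple of $\pi_0\hook\vol$.

(b) The Lie derivative of $\alpha\hook\vol$ along $X$ is $(L_X\alpha)\hook\vol$,
so this is Cartan's formula.

(c) Contracting such an element with $\vol$ gives the pull-back of a top-degree
form on the quotient algebra, and this form is closed.
\end{proof}

If $X,Y,Z$ lie in a unimodular ideal, then \eqref{eq:cartan} yields
$\delta X=0$ and
\begin{equation}\label{eq:low}
\begin{split}
\delta(X\we Y)&=[X,Y],\\
\delta(X\we Y\we Z)&=[X,Y]\we Z+[Y,Z]\we X+[Z,X]\we Y .
\end{split}
\end{equation}

\subsection{Three- and four-dimensional Lie algebras}\label{ss:LA}
We use the classification in these dimensions \cite{Mu,PSWZ,ABDO} in the
following form. The non-solvable algebras are $\so(3)$, $\so(2,1)$ and their
direct sums with $\bR$. The solvable ones are semidirect products
\[
\g_4=\uf\rtimes\spa{x},\qquad\g_3=\wf\rtimes\spa{y},
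\]
with $\uf$ unimodular and $\wf\cong\bR^2$ Abelian. Put
\[
A:=\ad_x|_\uf,\quad a:=\tr A,\qquad B:=\ad_y|_\wf,\quad b:=\tr B .
\]
The ideal $\uf$ and the vector $x$ can be chosen as in exactly one of three
types.
\begin{description}
\item[Type I.] $\uf$ is Abelian. These are the almost Abelian algebras.
\item[Type II.] $\uf=\spa{z}\op\vf\cong\h_3$, where $\vf=\spa{v_1,v_2}$,
$[v_1,v_2]=z$ and $z$ is central in $\uf$. The plane $\vf$ is $A$-invariant and
$F:=A|_\vf$ is not nilpotent. With $f:=\tr F$ we have $Az=fz$ and $a=2f$.
\item[Type III.] $\g_4=\df_\varepsilon$ with $\varepsilon=\pm1$. Here
$\uf=\spa{u_1,u_2,u_3}$, and
\[
A=\diag(1,1,0),\quad[u_1,u_2]=0,\quad[u_3,u_2]=u_1,\quad
[u_3,u_1]=\varepsilon u_2 .
\]
Thus $\uf$ is $e(1,1)$ or $e(2)$.
\end{description}
Unimodularity of $\g_4$ means $a=0$, and that of $\g_3$ means $b=0$. If
$a\neq0$, then $\uf$ is the ideal in Theorem~\ref{th:main}. The only unimodular
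solvable $\g_4$ outside type I are $A_{4,8}$ and $A_{4,10}$. They are of type
II, with $F$ invertible and $\g_4'=\uf$. We are free to rescale $x$ and $y$.

For solvable $\g_4$ and arbitrary $\g_3$ we set
\[
r:=\text{rank of $A-a$ on }\uf/\uf',\qquad k:=\dim\g_3' .
\]
If $\g_3$ is solvable, then $k=\rk B\le2$.

\begin{lemma}\label{le:betti}
If $\g_4$ is solvable and $\g_3$ is unimodular, then
\[
h^1(\g_4)+h^1(\uf)-h^2(\g_4)+h^2(\g_3)=4+r-k .
\]
\end{lemma}
\begin{proof}
In $\g_4$ we have $\delta(x\we u+\omega)=(A-a)u+\delta\omega$ for $u\in\uf$ and
$\omega\in\Lambda^2\uf$, and $\delta(\Lambda^2\uf)=\uf'$. So $d$ has rank
$r+3-h^1(\uf)$ on the six-dimensional space of two-forms. On one-forms it has
rank $4-h^1(\g_4)$. Hence $h^2(\g_4)=h^1(\g_4)+h^1(\uf)-r-1$. All two-forms on
$\g_3$ are closed, so $h^2(\g_3)=3-k$.
\end{proof}

\subsection{Construction of positive trivectors}
Let $\dim K=4$. Call $\omega_1,\dots,\omega_m\in\Lambda^2K$ a \emph{definite
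family} if $(\sum t_i\omega_i)^2$ is a definite form in $t_1,\dots,t_m$. The
wedge product on $\Lambda^2K$ has signature $(3,3)$, so every definite family
extends to a definite triple. A definite triple spans the self-dual bivectors of
some metric and orientation \cite[\S1.1.5]{DK}. In a suitable basis of $K$, its
span is therefore $\spa{e_{13}-e_{24},\,e_{14}+e_{23},\,e_{12}+e_{34}}$.

\begin{lemma}\label{le:triple}
Let $V=U\op K$, let $u_1,u_2,u_3$ be a basis of $U$, and put
$\Sigma=\sum u_i\we\omega_i$ for a definite triple $\omega_i\in\Lambda^2K$. Then
one of $\Sigma\pm u_{123}$ is positive. Moreover, for each
$\chi\in\Lambda^2U\we V$ there is $c\in\bR$ such that $\Sigma+\chi+c\,u_{123}$
is positive.
\end{lemma}
\begin{proof}
There are bases $e_1,\dots,e_4$ of $K$ and $e_5,e_6,e_7$ of $U$ with
$\Sigma=\pi_0-e_{567}$. For $\lambda>0$, let $g_\lambda\in\mathrm{GL}(V)$
multiply $K$ by $\lambda$ and $U$ by $\lambda^{-2}$. Under the group action on
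$\Lambda^3V$ it sends $\Sigma+\chi+\lambda^6e_{567}$ to $\pi_0+g_\lambda\chi$.
Taking $\chi=0$ proves the first claim. The second follows from openness,
because $g_\lambda\chi\to0$ as $\lambda\to\infty$.
\end{proof}

The next statement is the criterion announced in the introduction.

\begin{proposition}\label{pro:key}
Let $V=\nf\op\spa{x,y}$ with $\dim\nf=5$ and $\dim V=7$. Let $Z\in\nf$ and
$P,Q\in\Lambda^2\nf$. There is $T\in\Lambda^3\nf$ for which
\begin{equation}\label{eq:pi}
\pi=x\we y\we Z+x\we P+y\we Q+T
\end{equation}
is positive if and only if
\[
\Delta(s,t):=Z\we(sP+tQ)^2\in\Lambda^5\nf
\]
is definite. If in that case $P,Q\in\Lambda^2K$ for a complement $K$ of
$\spa{Z}$ in $\nf$, then $T$ can be taken in $Z\we\Lambda^2K$.
\end{proposition}
\begin{proof}
Let $\xi\in V^*$ vanish on $\nf$, with $\xi(x)=s$ and $\xi(y)=t$. Then
\[
\xi\hook\pi=(sy-tx)\we Z+sP+tQ,\qquad(\xi\hook\pi)^3=3(sy-tx)\we\Delta(s,t).
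\]
So necessity follows from \eqref{eq:cube}.

Conversely, let $\Delta$ be definite, so that $Z\neq0$. Choose a complement $K$
and write $P=P_0+v\we Z$ and $Q=Q_0+w\we Z$, with $P_0,Q_0\in\Lambda^2K$ and
$v,w\in K$. The pair $P_0,Q_0$ is definite and extends to a definite triple
$P_0,Q_0,S$. Put $\tilde x=x-w$ and $\tilde y=y+v$. Apply Lemma~\ref{le:triple}
to $U=\spa{\tilde x,\tilde y,Z}$, followed if necessary by the reflection
$Z\mapsto-Z$. This shows that one of
\[
\tilde x\we\tilde y\we Z+\tilde x\we P_0+\tilde y\we Q_0\pm Z\we S
\]
is positive. Expanding gives \eqref{eq:pi} with
$T=\pm Z\we S-w\we P_0+v\we Q_0-w\we v\we Z$. The last claim is the case
$v=w=0$.
\end{proof}

\section{Classification results}\label{sec:cl}
From now on $\g=\g_4\op\g_3$, with the notation of Subsection~\ref{ss:LA}. We
call $\g$ \emph{admissible} if it has a cocalibrated $\G_2$-structure, that is,
a positive cycle.

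\subsection{Reduction to linear algebra}
Let $\g$ be solvable and consider the unimodular ideal $\nf:=\uf\op\wf$. Every
trivector on $\g$ has the form \eqref{eq:pi}. Since $[x,y]=0$, formula
\eqref{eq:cartan} gives
\[
\delta\pi=y\we(L_xZ-\delta Q)-x\we(L_yZ+\delta P)+L_xP+L_yQ+\delta T .
\]
Thus $\pi$ is a cycle if and only if
\begin{equation}\label{eq:cycle}
L_xZ=\delta Q,\qquad L_yZ=-\delta P,\qquad L_xP+L_yQ=-\delta T .
\end{equation}
Here $L_x=\ad_x-a$ and $L_y=\ad_y-b$, with $\ad_x\wf=0$ and $\ad_y\uf=0$.

In type I the operator $\delta$ vanishes on $\Lambda^*\nf$, so
Proposition~\ref{pro:key} gives the following at once.

\begin{proposition}\label{pro:I}
Let $\g$ be solvable and $\g_4$ of type I. Then $\g$ is admissible if and only
if there are $Z\in\nf$ and $P,Q\in\Lambda^2\nf$ such that $L_xZ=L_yZ=0$,
$L_xP+L_yQ=0$ and $\Delta$ is definite.\qed
\end{proposition}

In type II we fix a basis $w_1,w_2$ of $\wf$ and introduce the $2\times2$
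matrices
\[
M:=F-2f,\qquad N:=B-b .
\]
Note that $r=\rk M$.

\begin{proposition}\label{pro:II}
Let $\g$ be solvable and $\g_4$ of type II. Suppose that there are $2\times2$
matrices $p,q$ and a linear form $\ell(s,t)$ such that
\begin{equation}\label{eq:II}
\begin{gathered}
Mp+qN^{\top}=0,\qquad f\,\ell(1,0)=0,\\
\det(sp+tq)+(bs-ft)\,\ell(s,t)\ \text{ is definite}.
\end{gathered}
\end{equation}
Then $\g$ is admissible. The converse holds if $fb\ne0$, and also if $M$ and $N$
are both invertible.
\end{proposition}
\begin{proof}
The subspaces $\spa{z}$ and $K:=\vf\op\wf$ are invariant under $\ad_x$ and
$\ad_y$. By \eqref{eq:low}, $\delta$ maps $\Lambda^2\nf$ into $\spa{z}$ and
$\Lambda^3\nf$ into $z\we K$. It annihilates $z\we K$ and $z\we\Lambda^2K$.

Consider $Z=z$ and $P,Q\in\Lambda^2K$. Write
\[
P=p'v_{12}+\sum p_{ij}\,v_i\we w_j+p''w_{12},\qquad
Q=q'v_{12}+\sum q_{ij}\,v_i\we w_j+q''w_{12}.
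\]
Since $L_xz=-fz$ and $L_yz=-bz$, the first two equations of \eqref{eq:cycle} say
that $q'=-f$ and $p'=b$. With these values and $\ell:=-p''s-q''t$, we obtain
\begin{align*}
L_xP+L_yQ&=\sum(Mp+qN^\top)_{ij}\,v_i\we w_j+2f\,\ell(1,0)\,w_{12},\\
\Delta(s,t)&=-2\bigl(\det(sp+tq)+(bs-ft)\,\ell(s,t)\bigr)\,
z\we v_{12}\we w_{12}.
\end{align*}
If \eqref{eq:II} holds, Proposition~\ref{pro:key} provides
$T\in z\we\Lambda^2K$ that makes $\pi$ positive. As $\delta T=0$, this $\pi$ is
a cycle.

Conversely, let $\pi$ be a positive cycle and write $Z=\zeta z+v+w$ with
$v\in\vf$ and $w\in\wf$. By \eqref{eq:cycle}, both $L_xZ$ and $L_yZ$ lie in
$\spa{z}$. Hence
\[
Mv=0,\qquad fw=0,\qquad bv=0,\qquad Nw=0 .
\]
Either hypothesis gives $v=w=0$, and after rescaling $\pi$ we have $Z=z$. Now
discard the components of $P$ and $Q$ in $z\we K$. This changes none of
$\Delta$, $\delta P$ and $\delta Q$, and the $\Lambda^2K$-component of the third
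equation of \eqref{eq:cycle} becomes $L_xP+L_yQ=0$. The computation above yields
\eqref{eq:II}.
\end{proof}

Suppose that $f\ne0$ or $b=0$. Evaluating the quadratic form in \eqref{eq:II} at
$(1,0)$ shows that $p$ must be invertible. Put $R=qp^{-1}$ and
$N'=pN^\top p^{-1}$, and divide the form by $\det p$. We see that \eqref{eq:II}
is solvable if and only if there are a matrix $N'$ similar to $N$, a matrix $R$
and a linear form $\ell$ such that
\begin{equation}\label{eq:IIR}
\begin{gathered}
M=-RN',\qquad f\,\ell(1,0)=0,\\
\det(s+tR)+(bs-ft)\,\ell(s,t)\ \text{ is definite}.
\end{gathered}
\end{equation}

\subsection{Existence}
\begin{proposition}\label{pro:ex}
The algebra $\g$ is admissible in each of the following cases.
\begin{enumerate}[(a)]
\item $\g$ is not solvable.
\item $\g$ is solvable, $\g_4$ is of type III and $B$ is not scalar.
\item $\g$ is solvable, $b=0$, $r\le k$, and $\g_4$ is either of type I or of
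type II with $f\neq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (a) and (b), let $U=\spa{u_1,u_2,u_3}$ be a three-dimensional unimodular
ideal of $\g$ and let $K$ be a complementary subspace. By
Lemma~\ref{le:delta}(c), $u_{123}$ is a cycle. By Lemma~\ref{le:triple}, it is
then enough to find a cycle which is congruent modulo $\Lambda^2U\we\g$ to
$\sum u_i\we\omega_i$, for some definite triple $\omega_i\in\Lambda^2K$. Two
applications of \eqref{eq:cartan} give
\[
\delta(X\we Y\we\omega)\equiv[X,Y]\we\omega\mod\Lambda^2U\we\g
\qquad(X,Y\in U,\ \omega\in\Lambda^2K).
\]
So every element of $U'\we\Lambda^2K$ is congruent to a cycle.

(a) Take for $U$ a simple three-dimensional ideal. Then $U'=U$, and any definite
triple will do.

(b) Take $U=\uf$ and $K=\spa{x}\op\g_3$, so that $U'=\spa{u_1,u_2}$. Choose
$w\in\wf$ with $w\we Bw\ne0$ and put
\[
\omega_3:=\delta(x\we y\we w)=-2\,y\we w-x\we(B-b)w .
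\]
Then $\omega_3^2=4\,y\we w\we x\we Bw\ne0$, so $\omega_3$ belongs to a definite
triple. Moreover $u_3\we\omega_3$ is a cycle by \eqref{eq:cartan}, because
$[u_3,K]=0$, $\tr\ad_{u_3}=0$ and $\delta\omega_3=0$.

(c) Let $\g_4$ be of type I. Since $r\le k\le2$, there is a basis $u_1,u_2,u_3$
of $\uf$ with $(A-a)u_j=0$ for $j>k$. Choose a basis $w_1,w_2$ of $\wf$ with
$w_j\in B\wf$ for $j\le k$, and put
\[
Z=u_3,\qquad P=u_1\we w_1+u_2\we w_2 .
\]
Then $L_xZ=L_yZ=0$ and $L_xP\in\uf\we B\wf=L_y(\uf\we\wf)$. Pick
$Q_0\in\uf\we\wf$ with $L_xP+L_yQ_0=0$. As $L_y$ annihilates $u_{12}$ and
$w_{12}$, we may take $Q=Q_0+u_{12}-\lambda w_{12}$ for any $\lambda\in\bR$.
This gives
\[
\Delta(s,t)=-2\bigl(s^2+c_1st+(c_2+\lambda)t^2\bigr)\,u_{123}\we w_{12},
\]
with $c_1,c_2$ independent of $\lambda$. For large $\lambda$,
Proposition~\ref{pro:I} applies.

In type II we have $\rk M\le\rk N$. So some $N'$ similar to $N$ satisfies
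$\ker N'\subseteq\ker M$, and then $M=-RN'$ for some $R$. With
$\ell=-\lambda t/f$, the form in \eqref{eq:IIR} is $\det(s+tR)+\lambda t^2$,
which is definite for large $\lambda$.
\end{proof}

\subsection{Obstructions}
\begin{proposition}\label{pro:ob}
Let $\g$ be solvable and admissible, with $\g_3$ unimodular. Then $r\le k$, or
$\g_4=\h\op\bR$ with $\h$ unimodular.
\end{proposition}
\begin{proof}
Put $\mf=\uf\op\g_3$ and write a positive cycle as $x\we\Pi+\Theta$, with
$\Pi\in\Lambda^2\mf$ and $\Theta\in\Lambda^3\mf$. By \eqref{eq:cube} and
\eqref{eq:cartan},
\[
\Pi^3\ne0,\qquad\delta\Pi=0,\qquad L_x\Pi=-\delta\Theta .
\]
By \eqref{eq:low} and Lemma~\ref{le:delta}(c), $\delta\Theta$ lies in
$\uf'\we\g_3+\uf\we\g_3'$. Choose a basis $Y_1,Y_2,Y_3$ of $\g_3$ whose first
$k$ members span $\g_3'$, and decompose
\[
\Pi=\omega+\phi+\sigma,\qquad\omega\in\Lambda^2\uf,\quad
\sigma\in\Lambda^2\g_3,\quad\phi=\sum X_j\we Y_j,\quad X_j\in\uf .
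\]
Comparing components, we find
\[
\delta\omega=\delta\sigma=0,\qquad L_x\omega=0,\qquad a\sigma=0,\qquad
(A-a)X_j\in\uf'\ \text{ for }j>k .
\]
Now $\Pi^3=\phi^3+6\,\omega\we\phi\we\sigma$. If $\phi^3\ne0$, the $X_j$ form a
basis of $\uf$, and so $r\le k$.

Otherwise $\omega\we\phi\we\sigma\ne0$, and in particular $a=0$. For $X\in\uf$
we have $\ad_X\omega=\delta(X\we\omega)+X\we\delta\omega=0$, and also
$\ad_x\omega=0$. Since $\g_4$ acts trivially on $\Lambda^3\uf$, it follows that
\[
\omega\we[X,u]=\ad_X(\omega\we u)=0\qquad(X\in\g_4,\ u\in\uf).
\]
Thus $\omega\we\g_4'=0$, and in the same way $\sigma\we\g_3'=0$. The first
identity shows that $\g_4'\ne\uf$, so $\g_4$ is of type I. The second shows that
only indices $j>k$ contribute to $\omega\we\phi\we\sigma$. Hence
$\omega\we X_j\ne0$ for some $j>k$. This $X_j$ is not in $\g_4'$, and it is
central because $\uf$ is Abelian and $AX_j=0$. So it spans a direct summand of
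the unimodular algebra $\g_4$.
\end{proof}

\subsection{$\g_4$ non-unimodular and $\g_3$ unimodular}
By Lemma~\ref{le:betti}, part (a) of Theorem~\ref{th:main} says that $\g$ is
admissible if and only if $r\le k$. If $\g_3$ is simple, then $k=3$ and both
statements hold, by Proposition~\ref{pro:ex}(a).

Let $\g_3$ be solvable. The inequality is necessary by
Proposition~\ref{pro:ob}. In types I and II it is sufficient by
Proposition~\ref{pro:ex}(c). In type III we have $r=1$. The inequality then
makes the trace-free matrix $B$ non-zero, hence non-scalar, and
Proposition~\ref{pro:ex}(b) applies. This proves (a).

\subsection{$\g_4$ and $\g_3$ unimodular}
A non-solvable $\g$ is admissible and falls under (b)(i) or (b)(ii). So let $\g$
be solvable.

Suppose that $\g_4=\h\op\bR$. Interchanging $\h$ and $\g_3$ if necessary, we may
assume that $\dim\h'\le k$. Then $\g_4$ is of type I with $r=\dim\h'\le k$, and
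Proposition~\ref{pro:ex}(c) applies.

Suppose now that $\g_4$ has no direct summand $\bR$. By
Proposition~\ref{pro:ob}, admissibility requires $r\le k\le2$.

In type I this inequality is also sufficient. It forces $A$ to be singular.
Since no $\bR$ splits off, $\ker A\subseteq A\uf$. So $0$ is a multiple
eigenvalue of the trace-free map $A$, and $A$ is nilpotent. The inclusion also
excludes $\rk A\le1$. Thus $\g_4=A_{4,1}$ and $r=2$, and the inequality says
that $\g_3$ is $e(2)$ or $e(1,1)$.

In type II, $M=F$ is invertible. So again $r=2$, and we need only consider
$\g_3\in\{e(2),e(1,1)\}$, where $N=B$ is invertible. Then \eqref{eq:IIR} is
necessary and sufficient. Since $N'$ is trace-free,
$R=-FN'^{-1}=FN'/\det B$. The condition is therefore that $FN'$ has no real
eigenvalue for some $N'$ similar to $B$.
\begin{itemize}
\item For $\g_4=A_{4,10}$ we have $F=\mat{0}{1}{-1}{0}$, so $FN'$ is symmetric
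and the condition fails.
\item For $A_{4,8}\op e(2)$ we have $\det(FN')<0$, so it fails as well.
\item For $A_{4,8}\op e(1,1)$ it holds, since
$\mat{1}{0}{0}{-1}\mat{0}{1}{1}{0}=\mat{0}{1}{-1}{0}$.
\end{itemize}
This proves (b).

\subsection{$\g_4$ unimodular and $\g_3$ non-unimodular}
The algebras in (c)(ii) are the non-solvable ones, which are admissible, and
those with $\g_4$ of type II. For the latter, $f=0$, $b\ne0$ and $M=F$ is
invertible. Take $q=1$ and $p=-M^{-1}N^\top$. Then $\det(sp+tq)-t^2$ is
divisible by $s$, so we can choose $\ell$ to make the form in \eqref{eq:II}
equal to $s^2+t^2$. Hence these algebras are admissible too.

Type I is settled by the next lemma, in which $a$ is arbitrary.

\begin{lemma}\label{le:Ib}
Let $\g_4$ be of type I and let $b\ne0$. Then $\g$ is admissible if and only if
$a=0$, $\det B=0$ and $A^2\ne0$.
\end{lemma}
\begin{proof}
Normalize $b=1$ and use Proposition~\ref{pro:I}. A non-zero solution of $L_yZ=0$
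is a vector $Z\in\wf$ with $BZ=Z$. It exists exactly when $\det B=0$, and then
$L_xZ=0$ means $a=0$.

Assume these two conditions and let $w$ span $\ker B$. Both $\spa{Z}$ and
$K=\uf\op\spa{w}$ are invariant under $\ad_x$ and $\ad_y$, so we may restrict to
$P,Q\in\Lambda^2K$. There $L_y=-1$, and the remaining equation is $Q=\ad_xP$.
Write $P=\omega+u\we w$ with $\omega\in\Lambda^2\uf$ and $u\in\uf$. As
$\tr A=0$, we have $A\omega\we X=-\omega\we AX$ for all $X\in\uf$. Therefore
\[
(sP+tQ)^2=2\,\bigl(s^2\,\omega\we u-t^2\,\omega\we A^2u\bigr)\we w .
\]
If $A^2=0$, this is never definite. If $A^2\ne0$, then $A^2$ is not scalar,
because three numbers with the same non-zero square cannot sum to zero. Choose
$u$ with $u$ and $A^2u$ independent. Then choose $\omega$ with
$\omega\we u=-\omega\we A^2u\ne0$. This makes $\Delta$ definite.
\end{proof}

For $b\neq0$, the condition $\det B=0$ means $\g_3=\rf_2\op\bR$. The condition
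$A^2=0$ means that $\g_4$ is $\bR^4$ or $\h_3\op\bR$. This proves (c).

\subsection{$\g_4$ and $\g_3$ non-unimodular}\label{ss:d}
Lemma~\ref{le:Ib} excludes type I.

\medskip\noindent\emph{Type II.} Normalize $f=b=1$, so that $\tr M=-3$,
$\tr N=-1$ and $\det N=\det B$. Condition \eqref{eq:IIR} is necessary and
sufficient, and it requires $\ell=\lambda t$ for some $\lambda\in\bR$. With
$\tilde s=s-t$, its quadratic form is
\[
\tilde s^2+\bigl(\tr(1+R)+\lambda\bigr)\tilde st+\det(1+R)\,t^2 .
\]
So $\g$ is admissible if and only if
\begin{equation}\label{eq:last}
M=-RN'\quad\text{and}\quad\det(1+R)>0
\end{equation}
for some $R$ and some $N'$ similar to $N$.

Let $\det B=0$, that is, $\g_3=\rf_2\op\bR$. Then \eqref{eq:last} forces
$\det M=0$. This says that $F$ has eigenvalues $2$ and $-1$, that is,
$\g_4=A_{4,9}^{-1/2}$. Conversely, in that case $N'=M/3$ is similar to $N$, and
$R=-3$ solves \eqref{eq:last}. This gives (d)(ii).

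Let $\det B\ne0$. Then $1+R=(N'-M)N'^{-1}$. Write $M=F_0-\frac32$ and
$N'=B_0-\frac12$, where $F_0=F-\frac12$ and $B_0$ is any matrix similar to
$B-\frac12$. Both are trace-free, so
\[
\det(N'-M)=1+\det(B_0-F_0)=\tfrac12+\det F+\det B+\tr(F_0B_0).
\]
We need this number to be non-zero and of the same sign as $\det B$.
\begin{itemize}
\item Let $F_0$ and $B_0$ be non-zero. In a suitable basis
$F_0=\mat{0}{\beta}{1}{0}$. With $\gamma=-\det B_0$, we may take
$B_0=\mat{0}{\kappa}{\gamma/\kappa}{0}$ for any $\kappa\ne0$. Then
$\tr(F_0B_0)=\kappa+\beta\gamma/\kappa$ is unbounded above and below, so $\g$ is
admissible.
\item Let $F_0=0$, that is, $\g_4=A_{4,9}^1$. The number is $\frac34+\det B$, so
admissibility fails exactly when $-\frac34\le\det B<0$.
\item Let $B_0=0$, that is, $\g_3=\rf_{3,1}$. The number is $\frac34+\det F$ and
$\det B>0$, so admissibility fails exactly when $\det F\le-\frac34$.
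\end{itemize}
A $2\times2$ matrix with trace one and negative determinant is similar to
$\diag(1,\mu)/(1+\mu)$ for some $\mu\in(-1,0)$. Its determinant $\mu/(1+\mu)^2$
increases with $\mu$ and equals $-\frac34$ at $\mu=-\frac13$. The failures are
therefore exactly the two families in (d)(iii).

\medskip\noindent\emph{Type III.} We must show that $\g$ is always admissible.
By Proposition~\ref{pro:ex}(b), only $B=1$ remains, that is, $\g_3=\rf_{3,1}$.

The brackets of $\df_\varepsilon$ define a Lie algebra for every real
$\varepsilon$. Multiplying $u_1$ and $u_3$ by $\lambda\ne0$ shows that
$\df_\varepsilon\cong\df_{\lambda^2\varepsilon}$. So it suffices to treat small
$\varepsilon$ of either sign. Let $\delta_\varepsilon$ be the operator $\delta$
of $\df_\varepsilon\op\rf_{3,1}$.

The algebra $\df_0=A_{4,9}^0$ is of type II with $\det F=0$. By what we have
just proved, there is a positive trivector $\pi$ with $\delta_0\pi=0$. Put
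$E=x+y$. Then $\ad_E$ is the identity on $\spa{u_1,u_2}\op\wf$ and zero on
$\spa{u_3,x,y}$. Hence $L_E=\ad_E-4$ is injective on trivectors. By
\eqref{eq:cartan} it commutes with $\delta_0$, so it is bijective on the
$\delta_0$-cycles of degree three. For some such cycle $\tilde\pi$ we thus have
\[
\pi=L_E\tilde\pi=\delta_0(E\we\tilde\pi).
\]
Now $\delta_\varepsilon(E\we\tilde\pi)$ is a $\delta_\varepsilon$-cycle, and it
tends to $\pi$ as $\varepsilon\to0$. By openness it is positive for small
$|\varepsilon|$. This gives (d)(i) and completes the proof of
Theorem~\ref{th:main}.\qed

\section*{Appendix}
The tables express the names used in \cite{F2} in the notation of
Subsection~\ref{ss:LA}. The matrices matter only up to similarity and a non-zero
factor, and $\rf_2$ is the non-Abelian two-dimensional Lie algebra. In type I
the matrix $A$ is arbitrary, and we list only the algebras named in the text.

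\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\caption{Solvable Lie algebras of dimension three}
\begin{tabular}{ll|ll}
\hline
unimodular & $B$ & non-unimodular & $B$\\ \hline
$\bR^3$ & $0$ & $\rf_2\op\bR$ & $\diag(1,0)$\\
$\h_3$ & $\mat{0}{1}{0}{0}$ & $\rf_3$ & $\mat{1}{1}{0}{1}$\\
$e(1,1)$ & $\mat{0}{1}{1}{0}$ & $\rf_{3,\mu}$ &
$\diag(1,\mu)$, $-1<\mu\le1$, $\mu\ne0$\\
$e(2)$ & $\mat{0}{1}{-1}{0}$ & $\rf'_{3,\mu}$ &
$\mat{\mu}{1}{-1}{\mu}$, $\mu>0$\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\caption{Solvable Lie algebras of dimension four}
\begin{tabular}{lll}
\hline
type & $\g_4$ & data\\ \hline
I & $\bR^4$, $\h_3\op\bR$, $A_{4,1}$ &
$A$ nilpotent of rank $0$, $1$, $2$, respectively\\ \hline
II & $A_{4,7}$ & $F=\mat{1}{1}{0}{1}$\\
& $A_{4,8}$ & $F=\diag(1,-1)$\\
& $A_{4,9}^\alpha$ & $F=\diag(1,\alpha)$, $-1<\alpha\le1$\\
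& $A_{4,10}$ & $F=\mat{0}{1}{-1}{0}$\\
& $A_{4,11}^\alpha$ & $F=\mat{\alpha}{1}{-1}{\alpha}$, $\alpha>0$\\ \hline
III & $A_{4,12}$ & $\varepsilon=-1$, $\uf=e(2)$\\
& $\rf_2\op\rf_2$ & $\varepsilon=1$, $\uf=e(1,1)$\\ \hline
\end{tabular}
\end{table}

\clearpage
\begin{thebibliography}{ABDO}
\bibitem[ABDO]{ABDO} A. Andrada, M. L. Barberis, I. G. Dotti, G. P. Ovando,
\emph{Product structures on four dimensional solvable Lie algebras}, Homology
Homotopy Appl. 7 (2005), 9--37.
\bibitem[BFF]{BFF} L. Bagaglini, M. Fern\'andez, A. Fino, \emph{Coclosed
$\G_2$-structures inducing nilsolitons}, Forum Math. 30 (2018), 109--128.
\bibitem[BGM]{BGM} G. Bazzoni, A. Garv\'{\i}n, V. Mu\~noz, \emph{Purely coclosed
$\G_2$-structures on nilmanifolds}, arXiv:2111.08399.
\bibitem[Br]{Br} R. L. Bryant, \emph{Metrics with exceptional holonomy}, Ann. of
Math. 126 (1987), 525--576.
\bibitem[CF]{CF} D. Conti, M. Fern\'andez, \emph{Nilmanifolds with a calibrated
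$\G_2$-structure}, Differential Geom. Appl. 29 (2011), 493--506.
\bibitem[CLSS]{CLSS} V. Cort\'es, T. Leistner, L. Sch\"afer,
F. Schulte-Hengesbach, \emph{Half-flat structures and special holonomy}, Proc.
London Math. Soc. 102 (2011), 113--158.
\bibitem[DK]{DK} S. K. Donaldson, P. B. Kronheimer, \emph{The Geometry of
Four-Manifolds}, Oxford University Press, 1990.
\bibitem[FG]{FG} M. Fern\'andez, A. Gray, \emph{Riemannian manifolds with
structure group $\G_2$}, Ann. Mat. Pura Appl. 132 (1982), 19--45.
\bibitem[F1]{F1} M. Freibert, \emph{Cocalibrated structures on Lie algebras with
a codimension one Abelian ideal}, Ann. Global Anal. Geom. 42 (2012), 537--563.
\bibitem[F2]{F2} M. Freibert, \emph{Cocalibrated $\G_2$-structures on products
of four- and three-dimensional Lie groups}, Differential Geom. Appl. 31 (2013),
349--373. Section numbers refer to arXiv:1203.6858.
\bibitem[Hi]{Hi} N. Hitchin, \emph{Stable forms and special metrics}, Contemp.
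Math. 288 (2001), 70--89.
\bibitem[K]{K} J.-L. Koszul, \emph{Crochet de Schouten--Nijenhuis et
cohomologie}, Ast\'erisque, num\'ero hors s\'erie (1985), 257--271.
\bibitem[Mu]{Mu} G. M. Mubarakzyanov, \emph{On solvable Lie algebras} (Russian),
Izv. Vyssh. Uchebn. Zaved. Mat. (1963), no.~1, 114--123.
\bibitem[PSWZ]{PSWZ} J. Patera, R. T. Sharp, P. Winternitz, H. Zassenhaus,
\emph{Invariants of real low dimension Lie algebras}, J. Math. Phys. 17 (1976),
986--994.
\bibitem[R]{R} F. Reidegeld, \emph{Spaces admitting homogeneous
$\G_2$-structures}, Differential Geom. Appl. 28 (2010), 301--312.
\bibitem[W]{W} R. Westwick, \emph{Real trivectors of rank seven}, Linear and
Multilinear Algebra 10 (1981), 183--204.
\end{thebibliography}
\end{document}
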